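\documentclass[a4paper,12pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\pr}{{\mathbb P}}
\newcommand{\ex}{{\mathbb E}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\law}{{\mathscr L}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\NB}{NB}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Local Dickman approximation and combinatorial structures
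with unbounded weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study decomposable combinatorial structures whose weights have a positive
Ces\`aro mean, but may be unbounded and carried by a very thin set. We prove a
local Dickman limit theorem, with an almost periodic singular series, and deduce
the Poisson--Dirichlet law for the large components, together with a necessary
and sufficient condition for the small components to have their usual independent limits.
Apart from the Ces\`aro condition, the local theorem needs only that a certain measure of
the clustering of the weights should decay like a power of the logarithm. This measure
must tend to zero whenever the partition function is regularly varying, and we
find the critical power. The same theorem gives a necessary and sufficient
condition for Beurling integers to have a density, with no Chebyshev bound assumed,
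and extends the mean value theorems of Wirsing and Hal\'asz to multiplicative
functions that are unbounded on the primes.
\end{abstract}

{\it Running head:} Structures with unbounded weights

\section{Introduction}

Let $\theta_1,\theta_2,\dots$ be non-negative numbers, give weight $\theta_k$ to a
cycle of length~$k$, and choose a permutation of $n$ objects with probability
proportional to the product of the weights of its cycles. The numbers $C_k^{(n)}$ of
cycles of length~$k$ then obey the \emph{conditioning relation}
\begin{equation}\label{cond}
 \law\bigl(C_1^{(n)},\dots,C_n^{(n)}\bigr)=\law\bigl(Z_1,\dots,Z_n\mid T_n=n\bigr),
 \qquad T_n:=\sum_{k=1}^n kZ_k ,
\end{equation}
with independent $Z_k\sim\Po(\theta_k/k)$. Every assembly can be described in this way.
Multisets, such as polynomials over a finite field and the additive arithmetic
semigroups of Knopfmacher (1979), satisfy \eqref{cond} with negative binomial~$Z_k$. In the Poisson
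case, the partition function $h_n$ is given by
\[
 \sum_{n\ge0}h_nz^n=\exp\Bigl\{\sum_{k\ge1}\frac{\theta_kz^k}{k}\Bigr\},\qquad
 h_n=\Lambda(n)\,\pr[T_n=n],\qquad
 \Lambda(x):=\exp\Bigl\{\sum_{k\le x}\frac{\theta_k}{k}\Bigr\}.
\]
The theory of the \emph{logarithmic} case, $\theta_k\to\theta>0$, is set out in Arratia,
Barbour and Tavar\'e (2003) [ABT]. It rests on the approximation of $n\pr[T_n=r]$ by
$p_\theta(r/n)$. Here $p_\theta$ is the Dickman density, that of the sum of the points
of a Poisson process with intensity $\theta\,dv/v$ on $(0,1]$, and
$p_\theta(1)=e^{-\gamma\theta}/\Gamma(\theta)$. It follows that $h_n$ is regularly varying,
that the large components obey the Poisson--Dirichlet law $\PD(\theta)$, and
that the counts of the small components converge to the~$Z_k$.

Barbour and Nietlispach (2011) asked what has to be assumed if these conclusions are to
survive when the $\theta_k$ converge only on average. They proved them when the averages over
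blocks of length $m$ converge to $\theta$ uniformly in the position of the block, under a further
condition that allows $T_n$ to be coupled with $T_n+1$. Their weights are necessarily
bounded. So are those in the work of Manstavi\v cius (2009, 2012) on weakly logarithmic
assemblies, and those in the theory of permutations with restricted cycle lengths
(Yakymiv 2005). The same restriction is familiar in number theory. The mean value theorems of
Wirsing (1967) and Hal\'asz (1968), and their refinements by Elliott (2017) and Tenenbaum
(2017), concern functions that are bounded on the primes. The versions for
Beurling numbers, due to Zhang (2018) and to Debruyne, Maes and Vindas (2020), assume a
Chebyshev upper bound.

In this paper, we determine how far boundedness can be relaxed. Suppose that
\begin{equation}\label{cesaro}
 \frac1n\sum_{k\le n}\theta_k\to\theta>0 .
\end{equation}
For $K>1$, we measure the clustering of the weights near $x$ by
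\begin{equation}\label{eta}
 \eta_K(x):=\sup_{1\le y\le x}\frac{\Lambda(y)}{\Lambda(x)}
   \Bigl(\frac1y\sum_{x-y<k\le x}\theta_k-K\theta\Bigr)^{+},
\end{equation}
and we call the weights \emph{aperiodic} if
\begin{equation}\label{aper}
 \sum_{k\ge1}\frac{\theta_k}{k}(1-\cos k\alpha)=\infty\qquad\text{for all }\alpha\notin2\pi\zz .
\end{equation}
If $h_n$ is regularly varying with index $\theta-1$, then \eqref{cesaro} and \eqref{aper} hold, and
$\eta_K(x)\to0$ for every $K>1$. We show that these three necessary conditions become
sufficient once the last is given a logarithmic rate (Theorem~\ref{tauber}): it is enough that,
for some $K>1$,
\begin{equation}\label{rate}
 \eta_K(x)=O\bigl((\log x)^{-A}\bigr),\quad A>\max\{2,A(K)\},\qquad
 A(K):=\Bigl(1-\frac K\pi\sin\frac\pi K\Bigr)^{-1}.
\end{equation}
No rate is needed in \eqref{cesaro} or in \eqref{aper}. Without \eqref{aper}, the local
approximation still holds, with $p_\theta$ multiplied by an absolutely convergent singular
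series whose frequencies may be irrational (Theorem~\ref{main}). If the sizes that occur have
greatest common divisor~$1$, this gives the $\PD(\theta)$ limit whether or not \eqref{aper} holds
(Theorem~\ref{large}), whereas the small component counts converge to the $Z_k$ if and only if
\eqref{aper} holds (Theorem~\ref{small}).

The exponent $A(K)$ cannot be lowered. For every $\theta>0$, $K>1$ and $0<A<A(K)$, there are
aperiodic weights satisfying \eqref{cesaro}, with $\eta_K(x)=O((\log x)^{-A})$, for which
both the local limit theorem and the Poisson--Dirichlet law are false (Theorem~\ref{sharp}).
Since $A(K)\ge A(2)=2.75\ldots$ for $K\ge2$, the critical exponent is exactly $A(K)$ for all such~$K$.

Condition \eqref{rate} holds for all bounded weights satisfying \eqref{cesaro}. It also holds for
weights $\theta\log p$ on the primes~$p$, and for weights which permit only $(\log n)^{3+\e}$
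different component sizes below~$n$. The proof makes no use of the sizes being integers, and
it allows for complex multipliers. We thus obtain a criterion for Beurling integers to have a
density (Theorem~\ref{beurling}), which addresses the question in the title of Diamond (1977), and a
Wirsing--Hal\'asz theorem for unbounded functions (Theorem~\ref{wirsing}).

The difficulty lies in the minor arcs. Condition \eqref{aper} allows the characteristic function of $T_n$ to
tend to zero arbitrarily slowly, while Parseval's identity may lose a factor almost as large
as~$n$. In Section~\ref{minor}, we use an induction on scales instead. The
summands of sizes between $M$ and $M(\log M)^b$, for a suitable~$b$, damp the frequencies of order $1/M$, and positivity
shows that the larger summands cannot undo their effect. The local limit theorem is proved in
Section~\ref{dickman}, and the applications and the counterexample are in
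Section~\ref{appl}. Three auxiliary lemmas are left to Section~\ref{tech}.

Several of the ingredients are classical. We use the majorant principle of Wiener and Montgomery
(Montgomery 1994, Chapter~7). The extraction of two large summands before Fourier inversion comes from
Hal\'asz's method, as presented by Granville, Harper and Soundararajan (2019), and
\eqref{triangle} is a form of the triangle inequality of Granville and Soundararajan (2007).
The rearrangement bound behind the constant $A(K)$ is known for bounded multiplicative
functions; see Tenenbaum (2017). A condition like \eqref{aper} occurs in the work of Cassels (1960)
on complete sequences. Unlike Barbour and Nietlispach, we do not give rates of convergence, and the
only structures that we treat are assemblies and multisets.

\section{A minor arc estimate without bounded weights}\label{minor}

Let $\nu$ be a measure on $(0,\infty)$, finite on bounded sets. Write
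\[
 \Theta(du):=u\,\nu(du),\qquad \Lambda(x):=e^{\nu(0,x]},\qquad \ell(x):=1+\log x ,
\]
and define $\eta_K$ by \eqref{eta}, with $\Theta(x-y,x]$ in place of the sum. The setting of the
Introduction is that in which $\nu=\sum_k k^{-1}\theta_k\delta_k$.

\begin{defin}
The measure $\nu$ satisfies the \emph{averaged logarithmic condition} ALC if
$\Theta(0,x]\sim\theta x$ for some $\theta>0$, and if $\eta_K(x)=O(\ell(x)^{-A})$ for some $K>1$ and
$A>\max\{2,A(K)\}$.
\end{defin}

For a finite complex measure $W$, let $\wh W(\alpha):=\int e^{\ii\alpha u}W(du)$. Let $\chi$ be a Borel
function with $|\chi|\le1$; for combinatorial structures, $\chi=1$. Put
\[
 \psi_{u,v}(\alpha):=\int_{(u,v]}(1-\cos\alpha s)\,\nu(ds),\qquad
 \Psi_{u,v}(\alpha):=\int_{(u,v]}\bigl(1-\re\{\chi(s)e^{\ii\alpha s}\}\bigr)\,\nu(ds),
\]
and $\cE:=\{\alpha\in\rr:\Psi_{0,\infty}(\alpha)<\infty\}$. Since $|w-\bar z|^2\le2(1-\re zw)$ when
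$|z|\le|w|=1$,
\begin{equation}\label{triangle}
 \psi_{u,v}(\alpha-\alpha')^{1/2}\le\Psi_{u,v}(\alpha)^{1/2}+\Psi_{u,v}(\alpha')^{1/2}.
\end{equation}
For $x\ge2$, let $\sigma_0$ be the restriction of $x^{-1}\Theta$ to $(0,x]$, and let $\sigma$ be any complex
measure with $|\sigma|\le\sigma_0$. We study the measures
\[
 m_N(d\alpha):=x\,|\wh\sigma(\alpha)|^2e^{-\Psi_{N,x}(\alpha)}\,d\alpha,\qquad 0\le N\le x ,
\]
which satisfy $m_M=e^{-\Psi_{M,N}}m_N\le m_N$ for $M\le N$. For bounded weights, Parseval's identity shows that
even $m_x$ gives bounded mass to a unit interval. In general this is far from true, but the
following theorem takes its place.

\begin{theorem}\label{arcs}
Suppose that ALC holds, and let $I_0$ be a closed interval of length~$1$.

{\rm(i)} $m_0(I_0)$ is bounded, uniformly in $x,\sigma,\chi$ and $I_0$.

{\rm(ii)} Given $\chi$, $I_0$ and $\e>0$, there are a finite set $F\subset\cE$ and a number $t$ such that
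\[
 m_0\Bigl(I_0\setminus\bigcup_{\alpha\in F}[\alpha-t/x,\alpha+t/x]\Bigr)\le\e
\]
for all sufficiently large $x$ and all $\sigma$.
\end{theorem}

We begin by fixing the parameters. From now on in this section, $A>\max\{2,A(K)\}$ denotes a number
\emph{strictly smaller} than the exponent in ALC. Put $\kappa:=\theta/A(K)<\theta$ and
\[
 b:=\frac{A}{\theta+2\delta},\qquad \kappa':=\frac{\kappa-3\delta}{1+\delta},\qquad
 \xi:=\min\{b\kappa'-1,\ A-2-\delta b\}.
\]
As $\delta\to0$, we have $b\kappa'\to A/A(K)>1$. We can thus fix $\delta>0$ so that $\xi>0$; then
$\delta<\theta/3$ and $0<\kappa'<\theta-2\delta$. Since $\nu(u,2u]\to\theta\log2$, there is a constant~$c$ such that
\begin{gather}
 \nu(0,1]\le c,\qquad |\nu(u,v]-\theta\log(v/u)|\le\delta\log(v/u)+c,\qquad 1\le u\le v;\label{B1}\\
 \Theta(v-y,v]\le y\bigl\{K\theta+c\,e^{\nu(y,v]}\ell(v)^{-A}\bigr\},\qquad 1\le y\le v.\label{B2}
\end{gather}
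In particular, $\Theta(0,v]\ll v$ for $v\ge1$. Up to the end of the proof of part~(i), we use only
\eqref{B1} and \eqref{B2}, and the implied constants depend only on $\theta,K,A,\delta$ and~$c$.

Let $m_N^0$ denote $m_N$ in the case $\chi=1$, $\sigma=\sigma_0$, and let a check denote reflection in
the origin. Let $\Pi_N$ be the compound Poisson distribution whose L\'evy measure is the restriction of
$\frac12(\nu+\check\nu)$ to $N<|s|\le x$, and put $W_N:=x\,\sigma_0*\check\sigma_0*\Pi_N$. The density of $m_N^0$ is
$\wh W_N$, and that of $m_N$ is the transform of a complex measure whose modulus is at most~$W_N$. Define
\[
 q(M,N):=M^{-1}\sup_sW_N[s,s+M],\qquad V(N):=1+m_0^0[-1/N,1/N];
\]
the function $V$ is non-increasing. By Lemma~\ref{majorant}, and because $\psi_{0,N}(\alpha)\ll1$ for $|\alpha|\le1/N$,
\begin{equation}\label{maj}
 m_N(I)\ll q(M,N)\quad\text{if }|I|\le4/M;\qquad q(N,N)\ll V(N)\quad\text{if }1\le N\le x,
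\end{equation}
where $I$ is any interval. The first lemma shows that the summands larger than $N$ spread out the
distribution on scales somewhat finer than~$N$.

\begin{lemma}\label{spread}
If $1\le M\le N\le x$, then $q(M,N)\ll\{1+e^{\nu(M,N]}\ell(N)^{1-A}\}V(N)$.
\end{lemma}

\begin{proof}
Let $N_j:=\min\{2^jN,x\}$, let $J$ be the first index with $N_J=x$, and let $\mu_j$ be the restriction of
$\frac12(\nu+\check\nu)$ to $N_j<|s|\le N_{j+1}$. The exponential series gives
$\Pi_{N_j}\le\mu_j*\Pi_{N_j}+e^{-\nu(N_j,N_{j+1}]}\Pi_{N_{j+1}}$. Hence, by iteration,
\[
 W_N\le\sum_{j<J}e^{-\nu(N,N_j]}\,\mu_j*W_{N_j}+e^{-\nu(N,x]}\,x\,\sigma_0*\check\sigma_0 .
\]
Put $D_j:=1+e^{\nu(M,N_j]}\ell(N_j)^{-A}$. The measure $\mu_j$ is supported in $[-2N_j,2N_j]$, and by \eqref{B2} it gives mass
$O(MD_j/N_j)$ to any interval of length~$M$. Therefore
\[
 (\mu_j*W_{N_j})[s,s+M]\ll MD_j\,q(N_j,N_j)\ll MD_jV(N).
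\]
By \eqref{B1}, $e^{\nu(M,v]}\ell(v)^{-A}\ll D_J$ for $M\le v\le x$, so that \eqref{B2} also gives
$x(\sigma_0*\check\sigma_0)[s,s+M]\ll MD_J$. Finally,
\[
 \sum_{j\le J}e^{-\nu(N,N_j]}D_j\ll1+e^{\nu(M,N]}\sum_{j\le J}\ell(N_j)^{-A}\ll1+e^{\nu(M,N]}\ell(N)^{1-A}.\qedhere
\]
\end{proof}

Now define $M^*:=M\ell(M)^b$ and $\omega(M):=\ell(M)^{-1-\xi}+(M/x)^{\kappa'}$.

\begin{lemma}\label{band}
Let $1\le M\le x$ and $B\ge0$, and let $S$ be a Borel subset of an interval $I$ of length $4/M$. Suppose that
$\Psi_{M,L}(\alpha)\ge\kappa'\log(L/M)-B$ whenever $\alpha\in S$ and $M\le L\le\min\{x,M^*\}$. Then
$m_M(S)\ll e^B\omega(M)V(M)$.
\end{lemma}

\begin{proof}
Put $L_j:=2^jM$, and let $N=L_J$ be the largest of these not exceeding $\min\{x,M^*\}$. For $1\le j\le J$, let
$\nu_j$ be the restriction of $\nu$ to $(L_{j-1},L_j]$, let $G_j$ be the transform of $\chi\nu_j$, and let
\[
 R_j:=\{\alpha\in I:|G_j(\alpha)|>\delta\log2\};\qquad R_0:=I .
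\]
Since $b(\theta+\delta)<A$, it follows from \eqref{B1} and \eqref{B2} that $\nu_j[s,s+M]\ll M/L_j$.
Lemma~\ref{majorant}(i), with $W=\nu_j*\check\nu_j$, thus shows that the integral of $|G_j|^2$ over any interval of length
$10/M$ is $O(1/L_j)$. As $|G_j'|\ll L_j$, a set of points of $R_j$ at mutual distances at least $1/L_j$ has $O(1)$
elements. So $R_j$ is covered by $O(1)$ intervals of length $2/L_j$, and $m_N(R_j)\ll q(L_j,N)$ by \eqref{maj}.
This last bound also holds for $j=0$.

If $\alpha\in S$, and $j$ is the largest index for which $\alpha\in R_j$, then
\[
 \Psi_{M,N}(\alpha)\ge\kappa'\log(L_j/M)-B+\nu(L_j,N]-\delta\log(N/L_j).
\]
Using Lemma~\ref{spread} and \eqref{B1}, we deduce that
\begin{align*}
 m_M(S)&\ll e^B\sum_{j=0}^J2^{-j\kappa'}(N/L_j)^{\delta}e^{-\nu(L_j,N]}q(L_j,N)\\
 &\ll e^BV(M)\sum_{j=0}^J2^{-j\kappa'}\bigl\{2^{-(J-j)(\theta-2\delta)}+\ell(M)^{\delta b+1-A}\bigr\}.
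\end{align*}
The last sum is $O(2^{-J\kappa'}+\ell(M)^{-1-\xi})$, and $2^{-J\kappa'}\ll\ell(M)^{-b\kappa'}+(M/x)^{\kappa'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{arcs}]
(i) Take $\chi=1$ and $\sigma=\sigma_0$ for the moment. By Lemma~\ref{damping}, we can apply Lemma~\ref{band} to
$S=\{\alpha:1/M<|\alpha|\le2/M\}$, with $B=O(1)$. This gives
\[
 V(M/2)\le V(M)\{1+O(\omega(M))\},\qquad 2\le M\le x .
\]
The sum of $\omega(M)$ over the powers of $2$ up to $x$ is bounded. For the largest of these powers, $V(M)\ll1$,
because $m_0^0$ has density $O(x)$. Hence $V(1)\ll1$. For general $\chi$ and~$\sigma$, Lemma~\ref{majorant} now gives
$m_0(I_0)\ll q(1,0)\ll V(1)\ll1$.

\smallskip
(ii) We use four large parameters $R,B,a,t$, to be chosen in that order, with $a$ an integer; the implied
constants do not depend on them. Let $G$ be the transform of the restriction of $\chi\nu$ to $(a/R,a]$.

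We first dispose of the set on which $|G|\le1$. Put $\rho:=\delta/(4\theta)$, and form $\nu'$ by multiplying $\nu$ by
$1-\rho$ on $(a/R,a]$. The measure $\nu$ satisfies \eqref{B1} with $\delta/2$ in place of~$\delta$, and \eqref{B2} with an
exponent greater than~$A$. Hence, once $a\ge a_0(R)$, the measure $\nu'$ satisfies \eqref{B1} and \eqref{B2} with a
constant that does not depend on $R$ or~$a$. Part~(i), for $\nu'$ and $\sigma/2$, gives
$\int_{I_0}\exp\{\rho\Psi_{a/R,a}\}\,dm_0\ll1$ for $x\ge a$. Since $\Psi_{a/R,a}=\nu(a/R,a]-\re G$, it follows that
\begin{equation}\label{step1}
 m_0\{\alpha\in I_0:|G(\alpha)|\le1\}\ll R^{-\rho\theta/2}.
\end{equation}

Next, divide $I_0$ into $a$ closed intervals $I$ of length $1/a$. Call $I$ \emph{active} if $\sup_I|G|>1$, and put
$c_I:=\sup_Ie^{-\Psi_{0,a}}$. Both $G$ and $\Psi_{0,a}$ have derivatives $O(a)$, so that
$c_I\ll a\int_I|G|^2e^{-\Psi_{0,a}}\,d\alpha$ for active~$I$. When $x=a$, the function $G/R$ is an allowed choice
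of~$\wh\sigma$. So part~(i) gives
\begin{equation}\label{step2}
 \sum_{I\ \mathrm{active}}c_I\ll R^2 .
\end{equation}

As $m_0\le c_Im_a$ on~$I$, it remains to bound $m_a$ on a single interval~$I$. The sets
\[
 I(X):=\{\alpha\in I:\Psi_{a,X}(\alpha)\le B\},\qquad X=a,2a,4a,\dots,
\]
are compact and decreasing, and $I(a)=I$. If none is empty, set $X:=\infty$ and choose $\alpha^*$ in their
intersection; then $\alpha^*\in\cE$. Otherwise, let $X$ be the last value for which $I(X)$ is not empty, and choose
$\alpha^*\in I(X)$. For $M=2a,4a,\dots$, let
\[
 S_M:=\{\alpha\in I:1/M<|\alpha-\alpha^*|\le2/M\}.
\]
By \eqref{triangle} and Lemma~\ref{damping}, if $\alpha\in S_M$ and $M\le L\le\min\{X,M^*\}$, then
\begin{equation}\label{repel}
 \Psi_{M,L}(\alpha)\ge\frac{\psi_{M,L}(\alpha-\alpha^*)}{1+\delta}-\frac B\delta\ge\kappa'\log(L/M)-\frac B\delta-O(1).
\end{equation}
If $X=\infty$, we apply Lemma~\ref{band} to each $S_M$ with $M\le2x/t$, and obtain
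\begin{equation}\label{case1}
 m_a\bigl(I\setminus[\alpha^*-t/x,\alpha^*+t/x]\bigr)\ll e^{B/\delta}\{\ell(a)^{-\xi}+t^{-\kappa'}\}.
\end{equation}

Suppose instead that $X<\infty$, and that $x\ge2X$. By Lemma~\ref{band} again, the $S_M$ with $M^*\le X$ have total
$m_a$-measure $O(e^{B/\delta}\ell(a)^{-\xi})$. Put $M^\circ:=M\ell(M)^{b/2}$. Since $b(\theta+\delta)/2<A-1$,
Lemma~\ref{spread} gives
\begin{equation}\label{qbdd}
 q(M,N)\ll1,\qquad M\le N\le\min\{x,2M^\circ\}.
\end{equation}
If $M^\circ\le X<M^*$, then \eqref{repel} with $L=M^\circ$, \eqref{maj} and \eqref{qbdd} give
$m_a(S_M)\ll e^{B/\delta}\ell(M)^{-1/2}$. Such $M$ lie between $X\ell(X)^{-b}$ and $X$, so that there are
$O(\log\ell(X))$ of them, and together they contribute $O(e^{B/\delta}\ell(a)^{-1/3})$. The rest of~$I$, say~$S$, lies within
distance $2/M$ of~$\alpha^*$, where $M$ is now the first of $2a,4a,\dots$ with $M^\circ>X$. Here $M\le2X\le2M^\circ$, and
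$\Psi_{a,2X}>B$ throughout~$I$. Hence $m_a(S)\le e^{-B}m_{2X}(S)\ll e^{-B}q(M,2X)\ll e^{-B}$, and in all
\begin{equation}\label{case2}
 m_a(I)\ll e^{-B}+e^{B/\delta}\{\ell(a)^{-\xi}+\ell(a)^{-1/3}\}.
\end{equation}

Let $F$ consist of the points $\alpha^*$ from the intervals with $X=\infty$. By \eqref{step1}, \eqref{step2},
\eqref{case1} and \eqref{case2}, the quantity to be bounded is, for all large~$x$,
\[
 \ll R^{-\rho\theta/2}+R^2e^{-B}+R^2e^{B/\delta}\{\ell(a)^{-\xi}+\ell(a)^{-1/3}+t^{-\kappa'}\},
\]
and this can be made as small as we please.
\end{proof}

\section{Local approximation by the Dickman density}\label{dickman}

Write $\exp^*$ for the convolution exponential, and define
\[
 P_x:=\Lambda(x)^{-1}\exp^*\bigl(\chi\nu|_{(0,x]}\bigr),\qquad\text{so that}\qquad|\wh P_x|=e^{-\Psi_{0,x}} .
\]
If $\chi=1$, then $P_x$ is the distribution of the sum of the points of a Poisson process on $(0,x]$ with
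intensity~$\nu$. In general, $|P_x|$ is at most this distribution. For $\alpha\in\cE$, put
\[
 c_x(\alpha):=\exp\Bigl\{-\Psi_{0,\infty}(\alpha)+\ii\int_{(0,x]}\im\{\chi(u)e^{\ii\alpha u}\}\,\nu(du)\Bigr\}.
\]
Then $|c_x(\alpha)|$ does not depend on~$x$, and $\wh P_x(\alpha)-c_x(\alpha)\to0$ as $x\to\infty$.

\begin{theorem}\label{main}
Suppose that ALC holds. Then $\sum_{\alpha\in\cE\cap I}|c_x(\alpha)|<\infty$ for every bounded interval~$I$. If
$f(u)=\frac1{2\pi}\int g(\alpha)e^{\ii\alpha u}\,d\alpha$, where $g$ is smooth and has compact support, then
\begin{equation}\label{llt}
 x\int f(u-y)\,P_x(du)=p_\theta(y/x)\sum_{\alpha\in\cE}g(\alpha)e^{-\ii\alpha y}c_x(\alpha)+o(1)
\end{equation}
as $x\to\infty$, uniformly for $y/x$ in compact subsets of $(0,\infty)$. With the same uniformity,
\begin{equation}\label{upper}
 x\,|P_x|[y,y+1]=O(1).
\end{equation}
\end{theorem}

\begin{proof}
Let $\alpha\in\cE$. By dominated convergence,
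\begin{equation}\label{kron}
 \frac1x\int_{(0,x]}|1-\chi(u)e^{\ii\alpha u}|^2\,\Theta(du)
 \le2\int_{(0,x]}\frac ux\bigl(1-\re\{\chi(u)e^{\ii\alpha u}\}\bigr)\,\nu(du)\to0 .
\end{equation}
Thus the image of $\chi(u)e^{\ii\alpha u}\sigma_0(du)$ under $u\mapsto u/x$ converges weakly to $\theta\,dv$ on $[0,1]$. In
particular, locally uniformly in~$w$,
\begin{equation}\label{major}
 \frac{\wh P_x(\alpha+w/x)}{\wh P_x(\alpha)}\to\exp\Bigl\{\theta\int_0^1(e^{\ii wv}-1)\frac{dv}v\Bigr\}=\wh p_\theta(w).
\end{equation}
Taking $\sigma=\chi\sigma_0$, we see that $\liminf_xm_0[\alpha-1/x,\alpha+1/x]\ge c'|c_x(\alpha)|$, where $c'>0$ depends only
on~$\theta$. Any finite collection of these arcs is eventually disjoint, so the first assertion follows from
Theorem~\ref{arcs}(i).

For small $\e>0$, write $P_x=P_x'+P_x''$, where
\begin{equation}\label{split}
 P_x':=\Lambda(x)^{-1}\bigl(\delta_0+\chi\nu|_{(\e x,x]}\bigr)*\exp^*\bigl(\chi\nu|_{(0,\e x]}\bigr)
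\end{equation}
is the part with at most one point in $(\e x,x]$. If $G$ is the transform of $\chi\nu|_{(\e x,x]}$, then
\begin{equation}\label{two}
 \wh P_x''=\wh P_x\{1-e^{-G}(1+G)\},\qquad |\wh P_x''|\ll_\e|G|^2e^{-\Psi_{0,x}},
\end{equation}
and $\e G$ is an allowed choice of $\wh\sigma$ in Theorem~\ref{arcs}.

To prove \eqref{upper}, we may take $\chi=1$. By \eqref{two}, Lemma~\ref{majorant}(ii) and Theorem~\ref{arcs}(i),
$xP_x''[y,y+1]\ll_\e1$ for all~$y$. Put $H:=\exp^*\nu$ and
\begin{equation}\label{Udef}
 U(y):=\sup_{0\le z\le y}\frac{(z+1)H[z,z+1]}{\Lambda(z+1)}=\sup_{0\le z\le y}(z+1)P_{z+1}[z,z+1]<\infty .
\end{equation}
Lemma~\ref{few}, with $x=y+1$ and a small fixed~$\e$, shows that $(y+1)P_{y+1}[y,y+1]\le O(1)+\frac12U(y)$ for all
large~$y$. Hence $U$ is bounded, and \eqref{upper} follows from Lemma~\ref{few} once more. Returning to general~$\chi$, and
using the rapid decay of~$f$ when $|u-y|>\sqrt x$, we also find from that lemma that
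\begin{equation}\label{prime}
 \limsup_{x\to\infty}\ \sup_y\ x\Bigl|\int f(u-y)\,P_x'(du)\Bigr|\ll\e^{1/4}+\e^{\theta/6},
\end{equation}
where $y/x$ runs over the given compact set.

Next,
\[
 x\int f(u-y)\,P_x''(du)=\frac x{2\pi}\int g(\alpha)e^{-\ii\alpha y}\wh P_x''(\alpha)\,d\alpha .
\]
By \eqref{two} and Theorem~\ref{arcs}(ii), we make an arbitrarily small error if we retain only the arcs
$[\alpha-t/x,\alpha+t/x]$, $\alpha\in F$, for a large enough finite set $F\subset\cE$ and a large enough~$t$. By
\eqref{kron} and \eqref{major}, the arc about $\alpha$ contributes
\[
 g(\alpha)e^{-\ii\alpha y}c_x(\alpha)\,\frac1{2\pi}\int_{-t}^te^{-\ii wy/x}\Phi_\e(w)\,dw+o(1),
\]
where $\Phi_\e:=\wh p_\theta\{1-e^{-G_0}(1+G_0)\}$ and $G_0(w):=\theta\int_\e^1e^{\ii wv}\,dv/v$. Since
$\Phi_\e(w)=O_\e(w^{-2})$, it is the transform of a bounded continuous function $p_{\theta,\e}$. Letting $t$ and $F$ increase,
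we obtain \eqref{llt} with $P_x''$ and $p_{\theta,\e}$ in place of $P_x$ and~$p_\theta$.

Finally, for almost all $s>0$,
\[
 p_\theta(s)-p_{\theta,\e}(s)=\e^{\theta-1}\Bigl\{p_\theta(s/\e)+\theta\int_\e^1p_\theta\bigl((s-v)/\e\bigr)\frac{dv}v\Bigr\}.
\]
The identity $sp_\theta(s)=\theta\int_{s-1}^sp_\theta(v)\,dv$ shows that $p_\theta$ is continuous on $(0,\infty)$, and is $O(s^{-2})$ at
infinity. Splitting the integral at $v=s/2$, we find that $p_\theta-p_{\theta,\e}=O(\e^\theta)$ on compact subsets of
$(0,\infty)$. In view of \eqref{prime}, the theorem follows on letting $\e\to0$.
\end{proof}

Suppose now that $\nu=\sum_kk^{-1}\theta_k\delta_k$ and $\chi=1$, so that ALC is the conjunction of \eqref{cesaro}
and~\eqref{rate}. The set $\cE$ has period $2\pi$; write $\cE_0:=\cE\cap(-\pi,\pi]$, and note that \eqref{aper} says that
$\cE_0=\{0\}$. If $\sum_jg(\alpha+2\pi j)=1$ for all~$\alpha$, then $f(0)=1$ and $f$ vanishes at the other integers.
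So \eqref{llt} becomes
\begin{equation}\label{lattice}
 n\pr[T_n=r]=p_\theta(r/n)\sum_{\alpha\in\cE_0}e^{-\ii\alpha r}c_n(\alpha)+o(1),
\end{equation}
uniformly for $r/n$ in compact subsets of $(0,\infty)$. The series converges absolutely, and $c_n(0)=1$.

\begin{theorem}\label{tauber}
Let $\theta>0$, and let $(\theta_k)$ be any non-negative sequence.

{\rm(i)} If \eqref{cesaro}, \eqref{aper} and \eqref{rate} hold, then $n\pr[T_n=r]-p_\theta(r/n)\to0$, uniformly for
$r/n$ in compact subsets of $(0,\infty)$, and
\[
 h_n\sim\frac{e^{-\gamma\theta}}{\Gamma(\theta)}\,\frac{\Lambda(n)}n
\]
is regularly varying with index $\theta-1$.

{\rm(ii)} If $h_n$ is regularly varying with index $\theta-1$, then \eqref{cesaro} and \eqref{aper} hold, and
$\eta_K(x)\to0$ for every $K>1$.
\end{theorem}

\begin{proof}
Part (i) is contained in \eqref{lattice}. For (ii), put $\mathcal H(s):=\sum_nh_ne^{-ns}$. Karamata's Abelian
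theorem gives $\sum_k\theta_ke^{-ks}=-\mathcal H'(s)/\mathcal H(s)\sim\theta/s$ as $s\downarrow0$, and his Tauberian theorem then gives
\eqref{cesaro}; see Bingham, Goldie and Teugels (1987, Section~1.7). It follows that
$nh_n\asymp\mathcal H(1/n)\asymp\Lambda(n)$ for all $n\ge n_0$, say. Since $h_{n+1}\sim h_n$, summation by parts gives
$|\mathcal H(s-\ii\alpha)|/\mathcal H(s)\to0$ for $\alpha\notin2\pi\zz$, and this implies \eqref{aper}.

From \eqref{cesaro} and the recurrence $nh_n=\sum_{m<n}\theta_{n-m}h_m$, we have
\[
 \sum_{m\le\e n}\theta_{n-m}h_m=\{\e^\theta+o(1)\}\,nh_n,\qquad 0<\e<1 .
\]
If $1\le y\le\e x/4$, take $n=\lceil x+y\rceil+n_0$, and keep only the terms with $x-y<n-m\le x$. In these,
$h_m\gg\Lambda(y)/y$, and so $y^{-1}\Lambda(y)\Theta(x-y,x]\ll\{\e^\theta+o(1)\}\Lambda(x)$. If $y>\e x/4$ and $x$ is large, then
$\Theta(x-y,x]\le K\theta y$, by \eqref{cesaro}. Thus $\limsup\eta_K(x)\ll\e^\theta$ for every~$\e$.
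\end{proof}

For the applications to number theory, we need a version with a sharp cut-off.

\begin{theorem}\label{cutoff}
Suppose that ALC holds, and that $\psi_{0,\infty}(\alpha)=\infty$ for all $\alpha\ne0$. Then, for any~$\chi$, the set $\cE$ has at
most one element, and
\[
 x\int_{[0,x]}e^{u-x}P_x(du)=p_\theta(1)\sum_{\alpha\in\cE}\frac{e^{-\ii\alpha x}\,\wh P_x(\alpha)}{1-\ii\alpha}+o(1).
\]
\end{theorem}

\begin{proof}
The first statement follows from \eqref{triangle}. By convolution with an approximate identity, a continuous function of
compact support can be approximated, in the norm $\sum_j\sup_{[j,j+1]}|\cdot|$, by functions $f$ of the kind in
Theorem~\ref{main}. Because of \eqref{upper}, formula \eqref{llt} thus extends to continuous $f$ of compact support, with
$g(\alpha)=\int f(u)e^{-\ii\alpha u}\,du$. The case $\chi=1$ now shows that
$\limsup_xx|P_x|[x-\e,x+\e]\le2\e p_\theta(1)$ for every~$\chi$. We can therefore take $y=x$ and
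$f(u)=e^u\one\{u\le0\}$, the tail of $f$ being controlled by \eqref{upper} for $u\ge-x/2$, and trivially for $u<-x/2$.
\end{proof}

\section{Structures with unbounded weights}\label{appl}

We consider structures satisfying \eqref{cond} that are either assemblies, with $Z_k\sim\Po(\theta_k/k)$, or multisets, with
$Z_k\sim\NB(\pi_k,q^{-k})$ for some $q>1$. In the second case, $\pi_k$ is the number of prime elements of size~$k$, and we set
$\theta_k:=k\pi_kq^{-k}$. In the first two subsections, we assume that ALC holds and that
$\gcd\{k:\theta_k>0\}=1$.

Here are some examples. Bounded weights satisfying \eqref{cesaro} have $\eta_K=0$ for large~$K$. For the weights
$\theta\log p$ on the primes, the Brun--Titchmarsh inequality shows that $\eta_5(x)$ decays like a power of~$x$. If
$\sum_{k\le x}\theta_k=\theta x+O(R(x))$, with $R$ eventually increasing, then only $y=O(R(x))$ can contribute to \eqref{eta}.
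Taking $K$ close to~$1$, we find that ALC holds if, for some $A>2$,
\[
 R(x)=x^\theta(\log x)^{-A}\quad(\theta\le1),\qquad R(x)=x(\log x)^{-A/\theta}\quad(\theta\ge1).
\]
For instance, allow only the sizes $k_j$, with weights $\theta(k_{j+1}-k_j)$. When $\theta=1$, we can take
$k_j=\lfloor\exp(j^c)\rfloor$ for any $0<c<1/3$. For an integer $d\ge2$, we can take $k_j=j^d$ if $\theta>1-1/d$; if
$\theta\le1-1/d$, then $\eta_K(x)\not\to0$, and $h_n$ is not regularly varying with index $\theta-1$. If the $k_j$ are the integers
$k\ge2$ for which $k\sqrt2$ is within $1/\log k$ of an integer, then ALC holds and $2\pi\sqrt2\in\cE$.

Define $\wt h_n$ and $\Xi$ by
\[
 \sum_{n\ge0}\wt h_nz^n:=\prod_{k\ge1}\frac{\ex z^{kZ_k}}{\pr[Z_k=0]}=:\Xi(z)\sum_{n\ge0}h_nz^n .
\]
For assemblies, $\Xi=1$. For multisets, $\log\Xi(z)=\sum_k\pi_k\sum_{j\ge2}j^{-1}(z/q)^{jk}$ and $\pi_k=O(q^k)$. Thus $\Xi$ is
analytic and without zeros in a disc of radius greater than~$1$, and $\wt h_n\ge h_n$. By \eqref{kron}, for each
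$\alpha\in\cE_0$ and $\e>0$,
\begin{equation}\label{slow}
 \sup_{\e n\le m\le n}|c_m(\alpha)-c_n(\alpha)|\to0 .
\end{equation}
Since the coefficients of $\Xi$ decay exponentially, \eqref{lattice} and \eqref{slow} give
\begin{equation}\label{series}
 \frac{n\wt h_n}{\Lambda(n)}=p_\theta(1)S(n)+o(1),\qquad
 S(n):=\sum_{\alpha\in\cE_0}\Xi(e^{\ii\alpha})e^{-\ii\alpha n}c_n(\alpha).
\end{equation}
A superscript $(a)$ indicates that the components of sizes at most $a$ have been forbidden. This affects neither
ALC nor~$\cE_0$.

\subsection{The large components}

The next theorem extends that of Kingman (1977) for constant weights, and that of Barbour and Nietlispach (2011)
on the largest component of a quasi-logarithmic assembly or multiset.

\begin{theorem}\label{large}
We have $\wt h_n\asymp\Lambda(n)/n$ for all large~$n$. If $L_1^{(n)}\ge L_2^{(n)}\ge\cdots$ are the sizes of the
components, then $n^{-1}(L_1^{(n)},L_2^{(n)},\dots)$ converges in distribution to $\PD(\theta)$.
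\end{theorem}

\begin{proof}
The upper bound follows from \eqref{series}. For the lower bound, choose $a$ so that $\gcd\{k\le a:\theta_k>0\}=1$.
The coefficient of $z^j$ in $\exp\{\sum_{k\le a}\theta_kz^k/k\}$ is then positive for all $j>j_0$, say. Hence, for
fixed~$J$,
\[
 \wt h_n\ge h_n\gg_J\sum_{j=j_0+1}^{j_0+J}h^{(a)}_{n-j}
 =\frac{p_\theta(1)\Lambda^{(a)}(n)}n\Bigl\{\sum_{\alpha\in\cE_0}e^{-\ii\alpha n}c_n^{(a)}(\alpha)
   \sum_{j=j_0+1}^{j_0+J}e^{\ii\alpha j}+o(1)\Bigr\}.
\]
The term $\alpha=0$ equals~$J$. By dominated convergence, the others sum to $o(J)$ as $J\to\infty$, uniformly in~$n$.
This proves the lower bound, and shows that $|S(n)|$ is eventually bounded away from zero.

Let $Y_1,Y_2,\dots$ be the component sizes in size-biased order. For distinct $k_1,\dots,k_r$, with
$n_j:=n-k_1-\dots-k_j>0$,
\begin{equation}\label{biased}
 \pr[Y_1=k_1,\dots,Y_r=k_r]=\ex\prod_{j=1}^r\frac{k_jC^{(n)}_{k_j}}{n_{j-1}}
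 \ge\frac{\wt h_{n_r}}{\wt h_n}\prod_{j=1}^r\frac{\theta_{k_j}}{n_{j-1}},
\end{equation}
because $l\,\pr[Z_k=l]\ge k^{-1}\theta_k\pr[Z_k=l-1]$ in both cases. Give the point $(k_1,\dots,k_r)/n$ the mass
$\prod_j(\theta_{k_j}/n)$, and restrict attention to a compact subset of the simplex $\{v_j>0,\ \sum v_j<1\}$. These measures
converge to $\theta^r\,dv$, and the points with two equal coordinates have total mass $o(1)$. By \eqref{kron}, \eqref{slow}
and the absolute convergence of the series, $S(n_r)-S(n)\to0$ in measure. Hence
$\wt h_{n_r}/\wt h_n-(n_r/n)^{\theta-1}\to0$ in measure. So \eqref{biased} shows that any weak limit of the distribution of
$(Y_1,\dots,Y_r)/n$ dominates the measure with density
\[
 \theta^r(1-v_1-\dots-v_r)^{\theta-1}\prod_{j=1}^r(1-v_1-\dots-v_{j-1})^{-1}.
\]
This is a probability density, that of the first $r$ terms of the GEM$(\theta)$ sequence, and so it is the density of the limit.
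The decreasing rearrangement of that sequence has distribution $\PD(\theta)$, and rearrangement is continuous on the
non-negative sequences with sum~$1$ (Donnelly and Joyce 1989).
\end{proof}

\subsection{The small components}

The singular series has no effect on the limit law of the large components, but the small components detect it.

\begin{theorem}\label{small}
The convergence $\law(C_1^{(n)},\dots,C_a^{(n)})\to\law(Z_1,\dots,Z_a)$ holds for every fixed~$a$ if and only if the
weights are aperiodic.
\end{theorem}

\begin{proof}
By \eqref{cond}, the likelihood ratio of the two distributions, at a point $(l_1,\dots,l_a)$ with $\sum_kkl_k=j$, is
\[
 \wt h^{(a)}_{n-j}\Big/\Bigl(\wt h_n\prod_{k\le a}\pr[Z_k=0]\Bigr).
\]
If $\cE_0=\{0\}$, this tends to~$1$, by \eqref{series} applied to $\wt h$ and to $\wt h^{(a)}$. Conversely, suppose that it tends
to~$1$, with $a$ as in the previous proof. Using two consecutive values of~$j$, we find that
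$\wt h^{(a)}_n\sim\wt h^{(a)}_{n-1}$, and hence that
\[
 \sum_{\alpha\in\cE_0}\Xi^{(a)}(e^{\ii\alpha})(1-e^{\ii\alpha})e^{-\ii\alpha n}c_n^{(a)}(\alpha)\to0 .
\]
For $\beta\in\cE_0$, multiply by $e^{\ii\beta n}$ and average over $m<n\le m+J$. Let $m\to\infty$, using \eqref{slow}, and then let
$J\to\infty$. Only the term $\alpha=\beta$ survives, and its modulus is constant, so it must vanish. Hence $\beta=0$.
\end{proof}

Barbour and Nietlispach obtain approximation in total variation for all $a=a_n=o(n)$. This cannot be expected here, even
for bounded weights. If $\theta_k=0$ for all odd $k$ in $(a,n]$, then the parity of $\sum_{k\le a}kC_k^{(n)}$ is determined;
and such stretches, with $n/a\to\infty$, are compatible with both ALC and~\eqref{aper}.

\subsection{Generalized integers and multiplicative functions}

Let $1<p_1\le p_2\le\cdots$ tend to infinity, and let $N(X)$ count, with multiplicity, the products of these generalized
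primes that are at most~$X$. Diamond (1977) gave a sufficient condition for $N(X)/X$ to have a positive limit, and
others were found by Kahane (2017) and by Debruyne and Vindas (2019). Debruyne, Maes and Vindas (2020) gave a
necessary and sufficient condition, in terms of the zeta function, under a Chebyshev upper bound. Such a bound
amounts to \eqref{mertens} below with error $O(1)$.

\begin{theorem}\label{beurling}
Suppose that, for some $K>1$ and $A>\max\{2,A(K)\}$,
\begin{equation}\label{mertens}
 \sum_{Y<p\le X}\frac{\log p}p\le K\log\frac XY+O\Bigl(\frac{\log X}{(\log\log X)^A}\Bigr),
 \qquad 1\le Y\le X,\ X\ge3 .
\end{equation}
Then, for $a>0$, we have $N(X)\sim aX$ if and only if
\[
 \prod_{p\le X}\Bigl(1-\frac1p\Bigr)^{-1}\sim ae^\gamma\log X\qquad\text{and}\qquad
 \sum_p\frac{1-\cos(t\log p)}p=\infty\quad\text{for all }t\ne0 .
\]
Moreover, every system with $N(X)\sim aX$ satisfies \eqref{mertens} with error $o(\log X)$.
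\end{theorem}

\begin{proof}
Let $\nu:=\sum_p\sum_{j\ge1}j^{-1}p^{-j}\delta_{j\log p}$, $\chi=1$ and $x:=\log X$. Then
$N(X)=\Lambda(x)\int_{[0,x]}e^uP_x(du)$. Under either \eqref{mertens} or $N(X)\sim aX$, the terms with $j\ge2$ make a finite
contribution to both $\nu$ and~$\Theta$. Thus the two conditions say that $\Lambda(x)\sim ae^\gamma x$, and that
$\psi_{0,\infty}(t)=\infty$ for $t\ne0$. The first gives $\Theta(0,x]\sim x$, on integrating by parts, and together with
\eqref{mertens} it gives $\eta_K(x)\ll\ell(x)^{-A}$. Theorem~\ref{cutoff}, with $\theta=1$, now yields $N(X)\sim aX$.

Conversely, let $N(X)\sim aX$, and put $\zeta(1+s):=\exp\int e^{-su}\nu(du)$. As $s\downarrow0$, we have
$s\zeta(1+s)\to a$, $s^2\zeta'(1+s)\to-a$, and $s\zeta(1+s+\ii t)\to0$ for $t\ne0$. Hence $\psi_{0,\infty}(t)=\infty$ for $t\ne0$,
and $\int e^{-su}\Theta(du)\sim1/s$. By Karamata's theorem, $\Theta(0,x]\sim x$, which proves the last assertion. It also gives
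\[
 \log\zeta(1+1/x)-\nu(0,x]\to\int_0^\infty(e^{-v}-\one\{v\le1\})\frac{dv}v=-\gamma ,
\]
so that $\Lambda(x)\sim ae^\gamma x$.
\end{proof}

In the next theorem, $p$ runs over the ordinary primes. If $r$ is bounded, the hypotheses on~$r$ reduce to Wirsing's
condition $\sum_{p\le X}p^{-1}r(p)\log p\sim\theta\log X$.

\begin{theorem}\label{wirsing}
Let $F$ be a complex multiplicative function, with $|F(p)|\le r(p)$, and with $F(p^j)=O(p^{j(1/2-\e)})$ for some $\e>0$.
Suppose that $\nu:=\sum_pp^{-1}r(p)\delta_{\log p}$ satisfies ALC, and that
$\sum_pp^{-1}r(p)\{1-\cos(t\log p)\}=\infty$ for all $t\ne0$. If $\sum_pp^{-1}\{r(p)-\re(F(p)p^{-\ii t})\}<\infty$ for some
real~$t$, then
\[
 \sum_{n\le X}F(n)=\frac{e^{-\gamma\theta}X}{\Gamma(\theta)\log X}
 \Bigl\{\frac{X^{\ii t}}{1+\ii t}\prod_{p\le X}\sum_{j\ge0}\frac{F(p^j)}{p^{j(1+\ii t)}}
 +o\Bigl(\exp\sum_{p\le X}\frac{r(p)}p\Bigr)\Bigr\}.
\]
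If there is no such~$t$, the formula holds with the first term in braces omitted.
\end{theorem}

\begin{proof}
Write $F$ as the Dirichlet convolution of multiplicative functions $F_1$ and $F_2$, where $F_1(p^j):=F(p)^j/j!$. For $F_1$, the
statement is Theorem~\ref{cutoff}, with $\chi(\log p)=F(p)/r(p)$ and $\alpha=-t$. Since $F_2(p)=0$, the Euler product shows
that $\sum_d|F_2(d)|d^{-1+\e/2}<\infty$. Now $\Lambda(\log X)/\log X$ is slowly varying, and replacing $X$ by $X/d$, for
fixed~$d$, multiplies $\exp\sum_{p\le X}F(p)p^{-1-\ii t}$ by $1+o(1)$. The result for $F$ follows by dominated
convergence in $\sum_dF_2(d)\sum_{n\le X/d}F_1(n)$.
\end{proof}

\subsection{The critical exponent}

We now show that $A(K)$ is the correct exponent. The idea is to introduce a small bias at each of many frequencies, and to
prevent the larger components from erasing it. The biases are then combined by means of a Riesz product.

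\begin{theorem}\label{sharp}
Let $\theta>0$, $K>1$ and $0<A<A(K)$. There are weights satisfying \eqref{cesaro} and \eqref{aper}, with
$\eta_K(x)=O((\log x)^{-A})$, and a sequence of integers $m\to\infty$, along which the corresponding assembly has
\[
 mh_m/\Lambda(m)\to\infty\qquad\text{and}\qquad\pr[L_1^{(m)}>m/2]\to0 .
\]
\end{theorem}

\begin{proof}
Choose $1<K'<K$, $0<\delta<\theta/2$ and $0<b_0<b_1$ so that
\[
 b_0(\theta-\delta)\ge A\qquad\text{and}\qquad b_1\theta<A(K'),
\]
and then an integer $d>5+b_1+8/\theta$ with $(8+A)/d\le\theta/2$. For a large integer $\lambda$, put
\[
 D:=\lambda^d,\qquad Q_j:=D^j,\qquad J:=\lfloor\lambda/\log D\rfloor,\qquad n:=D^{3J},
\]
and
\[
 z_r:=\max\bigl\{\lambda^{-4},\ \min\{1,(\lambda^{b_1}/r)^{\theta/2}\}/K'\bigr\}.
\]
The $r$-th \emph{$j$-block} is the set of integers in $[rQ_j,(r+1)Q_j)$; it consists of $D$ of the $(j-1)$-blocks. If
$J<j\le2J$ and $\log\lambda\le r<n/Q_j$, define $w_j$ on this block as follows. It takes one constant value on the first
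$\lceil z_rD/2\rceil$ and the last $\lceil z_rD/2\rceil$ of the $(j-1)$-blocks, it vanishes on the others, and it has mean~$1$.
Thus $w_j\le1/z_r$ on the block. In all other cases, $w_j:=1$. By induction on~$i$,
\begin{equation}\label{meanone}
 \prod_{j\le i}w_j\ \text{ has mean $1$ on every $i$-block.}
\end{equation}
One \emph{stage} of the construction sets $\theta_k:=\theta\prod_jw_j(k)$ for $Q_{J+1}\le k<n$, a range in which
$\log k\asymp\lambda$. We carry out infinitely many stages, with $\lambda$ growing so fast that $Q_J$ exceeds the cube of the
previous~$n$, and we set $\theta_k:=\theta$ elsewhere.

Condition \eqref{aper} holds because of the intervals between the stages. Within a stage, if $i$ is the largest index with
$Q_i\log\lambda\le v$, then $w_j=1$ on $[0,v]$ for $j>i$. So \eqref{meanone} gives
$\Theta(0,v]=\theta v+O(v/\log\lambda)$. A completed stage leaves the total weight unchanged, and hence \eqref{cesaro} holds.

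To bound $\eta_K(v)$ for large~$v$, consider a window $(v-y,v]$, and put $t:=v/y$. If $t\le2$, it makes no contribution, by
\eqref{cesaro}. If it meets no stage, its contribution is $O(1/\Lambda(v))$. Otherwise it meets just one stage, and
$\log v\asymp\lambda$. Suppose first that $t\le\lambda^{b_0}$, and let $i$ be the largest index with $\lambda^{b_1}Q_i\le v$. On
$[0,v]$, we have $w_{i+1}\le K'$, and $w_j=1$ for $j>i+1$. So, by \eqref{meanone},
\[
 \Theta(v-y,v]\le K'\theta(y+3Q_i)\le K\theta y .
\]
Suppose next that $t>\lambda^{b_0}$, and define $i$ by $Q_i\le y<Q_{i+1}$. By \eqref{meanone},
$\Theta(v-y,v]\le4\theta y\prod_{j>i}\max_{[0,v]}w_j$. Let $s$ be the number of $j>i$ with $Q_j\le v$; the other factors
equal~$1$. If $s\le1$, the product is $\ll\max\{1,(t/\lambda^{b_1})^{\theta/2}\}\le(t/\lambda^{b_0})^{\theta-\delta}$. If $s\ge2$,
then $t\ge D^{s-1}$, and the product is at most $\lambda^{4s}\le t^{8/d}\le t^{\theta/2}\lambda^{-A}$. In either case it is
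$O(t^{\theta-\delta}\lambda^{-A})$. Since $\Lambda(v)/\Lambda(y)\gg t^{\theta-\delta}$, we conclude that
$\eta_K(v)\ll(\log v)^{-A}$.

Now fix a stage. Take a Poisson process on the positive integers with intensities $k^{-1}\theta_ke^{-k/n}$, and let $T$ be
the sum of its points, so that
\begin{equation}\label{tilt}
 \pr[T=m]\asymp h_me^{-m/n}/\Lambda(n).
\end{equation}
For $J<j\le2J$, let $X_j$ be the sum of the points in $(\lambda^{-4}Q_j,\lambda^{-4}Q_{j+1}]$, and write
$\ex e^{2\pi\ii X_j/Q_j}=a_je^{\ii\varphi_j}$, with $a_j>0$. Then $-\log a_j$ is the sum over this interval of
$k^{-1}\theta_ke^{-k/n}\{1-\cos(2\pi k/Q_j)\}$. The $j$-blocks with $r<\log\lambda$ contribute $O(\log\log\lambda)$. By
\eqref{meanone}, each later block contributes at most
\[
 \frac\theta r\Bigl\{1-\frac{\sin\pi z_r}{\pi z_r}+O(D^{-1})\Bigr\}.
\]
These terms sum to at most $b_1\theta A(K')^{-1}\log\lambda+O(1)$ over $r\le\lambda^{b_1}$, and to $O(1)$ over
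$\lambda^{b_1}<r\le D$. Since $J\asymp\lambda/\log\lambda$ and $b_1\theta<A(K')$, it follows that $\sum_ja_j\to\infty$ as
$\lambda\to\infty$. Define
\[
 \mathcal R(m):=\prod_{J<j\le2J}\Bigl\{1+\tfrac12\cos\Bigl(\frac{2\pi m}{Q_j}-\varphi_j\Bigr)\Bigr\},\qquad
 \mathcal R':=\prod_{J<j\le2J}\Bigl\{1+\tfrac12\cos\Bigl(\frac{2\pi X_j}{Q_j}-\varphi_j\Bigr)\Bigr\}.
\]
The $X_j$ are independent, so that $\ex\mathcal R'=\prod_j(1+a_j/2)\to\infty$; also $\mathcal R'\le e^\lambda$.

Let $\Omega$ be the event that there are exactly four points in $(n/2,n)$ and none in $[n,\infty)$. It is independent of the
$X_j$, and its probability is bounded away from zero. Let $\Omega'$ be the event that there are at most $\lambda^2$ points in
all. The mean number of points is $O(\lambda)$, so $\pr[\Omega']\ge1-e^{-\lambda^2}$. On $\Omega$, every point $k$ not counted
in $X_j$ has $k/Q_j$ within $\lambda^{-4}$ of an integer: either $k\le\lambda^{-4}Q_j$, or $k$ lies in a $j$-block with
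$z_r=\lambda^{-4}$. Hence, on $\Omega\cap\Omega'$, corresponding factors of $\mathcal R(T)$ and $\mathcal R'$ have ratio
$1+O(\lambda^{-2})$, so that $\mathcal R(T)\ge\mathcal R'/2$; and $2n<T\le\lambda^2n$. Therefore
\[
 \ex\bigl\{\mathcal R(T)\,\one\{2n<T\le\lambda^2n\}\bigr\}\to\infty .
\]
On expanding the product, we see that $\mathcal R$ has mean $1$ over any $n$ consecutive integers. So, by \eqref{tilt} and the
regular variation of~$\Lambda$, this expectation is at most a constant times the maximum of $mh_m/\Lambda(m)$ over
$2n<m\le\lambda^2n$. Choose $m$ to attain the maximum. Then $mh_m/\Lambda(m)\to\infty$, and $\theta_k=\theta$ for $m/2<k\le m$,
whence
\[
 \pr[L_1^{(m)}>m/2]=\sum_{m/2<k\le m}\frac{\theta\,h_{m-k}}{k\,h_m}\le\frac{2\theta\Lambda(m)}{mh_m}\to0 .\qedhere
\]
\end{proof}

We have not settled the boundary case $A=A(K)$. Nor do we know whether the requirement $A>2$, which matters only
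when $K<2$, is needed.

\section{Auxiliary estimates}\label{tech}

This section contains the three lemmas quoted above. The first is a form of the majorant principle.

\begin{lemma}\label{majorant}
Let $W$ be a finite positive measure on~$\rr$, let $M>0$, and put $Q:=M^{-1}\sup_sW[s,s+M]$.

{\rm(i)} If $|W'|\le W$ and $\wh{W'}\ge0$, then $\int_I\wh{W'}(\alpha)\,d\alpha\ll Q$ for every interval $I$ of length at most
$10/M$.

{\rm(ii)} $Q\ll\int_{-1/M}^{1/M}|\wh W(\alpha)|\,d\alpha$.

\noindent The implied constants are absolute.
\end{lemma}

\begin{proof}
Let $\Delta(\alpha):=(1-M|\alpha|)^+$ and
$k(s):=\int\Delta(\alpha)e^{\ii\alpha s}\,d\alpha=M^{-1}\{\sin(s/2M)/(s/2M)\}^2$. For any $\alpha_0$,
\[
 \int\Delta(\alpha-\alpha_0)\wh{W'}(\alpha)\,d\alpha=\int e^{\ii\alpha_0s}k(s)\,W'(ds)\le\int k\,dW\ll Q,
\]
which gives (i). Part (ii) follows because $k\gg1/M$ on $[0,M]$, while
$\int k(u-s)\,W(du)=\int\Delta(\alpha)e^{-\ii\alpha s}\wh W(\alpha)\,d\alpha$.
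\end{proof}

\begin{lemma}\label{damping}
Suppose that \eqref{B1} and \eqref{B2} hold, with the notation of Section~\ref{minor}. If $1\le M\le L\le M^*$ and
$1/M\le|\beta|\le2/M$, then
\[
 \psi_{M,L}(\beta)\ge(\kappa-3\delta)\log(L/M)-O(1),
\]
where the constant depends only on $\theta,K,A,\delta$ and~$c$.
\end{lemma}

\begin{proof}
Put $\varphi:=\pi/K$ and $\phi(s):=(\cos s-\cos\varphi)^+$. The function $\phi$ has Lipschitz constant~$1$ and mean value
$\bar\phi=(\sin\varphi-\varphi\cos\varphi)/\pi$. Fix a small $\e>0$; we may assume that $M$ is large in terms of~$\e$. Cover $(M,L]$ by
consecutive intervals $(s,s+y]$ of length $y:=\e M$. Since $b(\theta+\delta)<A$, it follows from \eqref{B1} and \eqref{B2} that
$\Theta(s,s+y]\le(K\theta+\e)y$ for each of them. Hence
\begin{align*}
 \int_{(M,L]}\phi(\beta u)\,\nu(du)&\le(K\theta+\e)(1+\e)\int_M^{L+y}\{\phi(\beta u)+2\e\}\frac{du}u\\
 &\le(K\theta\bar\phi+\delta)\log(L/M)+O(1),
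\end{align*}
if $\e$ is small enough. Now integrate the inequality $1-\cos\beta u\ge1-\cos\varphi-\phi(\beta u)$, use \eqref{B1}, and note
that $\theta(1-\cos\varphi)-K\theta\bar\phi=\kappa$.
\end{proof}

\begin{lemma}\label{few}
Suppose that ALC holds and that $\chi=1$, and define $P_x'$ and $U$ by \eqref{split} and \eqref{Udef}. Let $0<s_1<s_2$. If
$\e$ is small enough, $x\ge x_0(\e)$ and $s_1x\le y\le s_2x$, then
\[
 xP_x'[y,y+1]\ll\{\e^{1/4}+\e^{\theta/6}+\ell(x)^{-1}\}\,U(y),
\]
with a constant that does not depend on~$\e$.
\end{lemma}

\begin{proof}
Let $H_\e:=\exp^*(\nu|_{(0,\e x]})\le H$. Then $\Lambda(x)P_x'[y,y+1]$ is the integral of $H_\e[z,z+1]$, where $z:=y-u$, with respect
to the measure $(\delta_0+\nu|_{(\e x,x]})(du)$. This measure has total mass $O(\log(1/\e))$.

Suppose first that $z\ge\e^{1/3}x$. The identity $vH_\e(dv)=(\Theta|_{(0,\e x]}*H_\e)(dv)$ gives
\[
 H_\e[z,z+1]\le\frac{\Theta(0,\e x]}z\sup_{z/2\le w\le z}H[w,w+1]\ll\frac{\e x\Lambda(x)}{z^2}\,U(y)
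 \le\e^{1/3}\frac{\Lambda(x)}x\,U(y).
\]
So these values of $z$ contribute $O(\e^{1/4}U(y)\Lambda(x)/x)$ to the integral.

If $-1\le z<\e^{1/3}x$, then $u\asymp x$. Group these values according to the integer $r\ge0$ for which
$2^r\le z+2<2^{r+1}$. In such a group, $H[z,z+1]\ll2^{-r}\Lambda(2^r)U(y)$, and $u$ lies in a window of length~$2^r$. By
\eqref{B2} and \eqref{B1}, the total contribution is
\[
 \ll\frac{U(y)}x\sum_{2^r\le2\e^{1/3}x}\bigl\{\Lambda(2^r)+\Lambda(x)\ell(x)^{-A}\bigr\}
 \ll\{\e^{\theta/6}+\ell(x)^{1-A}\}\frac{\Lambda(x)}x\,U(y).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{abt} R. Arratia, A. D. Barbour and S. Tavar\'e (2003). \emph{Logarithmic combinatorial structures: a
probabilistic approach}. European Mathematical Society, Z\"urich.

\bibitem{bn} A. D. Barbour and B. Nietlispach (2011). Approximation by the Dickman distribution and quasi-logarithmic
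combinatorial structures. \emph{Electron. J. Probab.} {\bf16}, 880--902.

\bibitem{bgt} N. H. Bingham, C. M. Goldie and J. L. Teugels (1987). \emph{Regular variation}. Cambridge University Press.

\bibitem{cas} J. W. S. Cassels (1960). On the representation of integers as the sums of distinct summands taken from a
fixed set. \emph{Acta Sci. Math. (Szeged)} {\bf21}, 111--124.

\bibitem{dmv} G. Debruyne, F. Maes and J. Vindas (2020). Hal\'asz's theorem for Beurling generalized numbers.
\emph{Acta Arith.} {\bf194}, 59--72.

\bibitem{dv} G. Debruyne and J. Vindas (2019). On Diamond's $L^1$ criterion for asymptotic density of Beurling
generalized integers. \emph{Michigan Math. J.} {\bf68}, 211--223.

\bibitem{dia} H. G. Diamond (1977). When do Beurling generalized integers have a density? \emph{J. Reine Angew. Math.}
{\bf295}, 22--39.

\bibitem{dj} P. Donnelly and P. Joyce (1989). Continuity and weak convergence of ranked and size-biased permutations on
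the infinite simplex. \emph{Stochastic Process. Appl.} {\bf31}, 89--103.

\bibitem{ell} P. D. T. A. Elliott (2017). Multiplicative function mean values: asymptotic estimates.
\emph{Funct. Approx. Comment. Math.} {\bf56}; arXiv:1603.03813.

\bibitem{ghs} A. Granville, A. J. Harper and K. Soundararajan (2019). A new proof of Hal\'asz's theorem, and its
consequences. \emph{Compos. Math.} {\bf155}, 126--163.

\bibitem{gs} A. Granville and K. Soundararajan (2007). Large character sums: pretentious characters and the
P\'olya--Vinogradov theorem. \emph{J. Amer. Math. Soc.} {\bf20}, 357--384.

\bibitem{hal} G. Hal\'asz (1968). \"Uber die Mittelwerte multiplikativer zahlentheoretischer Funktionen.
\emph{Acta Math. Acad. Sci. Hungar.} {\bf19}, 365--403.

\bibitem{kah} J.-P. Kahane (2017). Conditions pour que les entiers de Beurling aient une densit\'e.
\emph{J. Th\'eor. Nombres Bordeaux} {\bf29}, 681--692.

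\bibitem{kin} J. F. C. Kingman (1977). The population structure associated with the Ewens sampling formula.
\emph{Theoret. Population Biol.} {\bf11}, 274--283.

\bibitem{kno} J. Knopfmacher (1979). \emph{Analytic arithmetic of algebraic function fields}. Marcel Dekker, New York.

\bibitem{man1} E. Manstavi\v cius (2009). Strong convergence on weakly logarithmic combinatorial assemblies.
arXiv:0903.1051.

\bibitem{man2} E. Manstavi\v cius (2012). On total variation approximations for random assemblies.
\emph{Discrete Math. Theor. Comput. Sci. Proc.} {\bf AQ}, 97--108.

\bibitem{mon} H. L. Montgomery (1994). \emph{Ten lectures on the interface between analytic number theory and harmonic
analysis}. American Mathematical Society, Providence.

\bibitem{ten} G. Tenenbaum (2017). Moyennes effectives de fonctions multiplicatives complexes. \emph{Ramanujan J.}
{\bf44}, 641--701.

\bibitem{wir} E. Wirsing (1967). Das asymptotische Verhalten von Summen \"uber multiplikative Funktionen II.
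\emph{Acta Math. Acad. Sci. Hungar.} {\bf18}, 411--467.

\bibitem{yak} A. L. Yakymiv (2005). \emph{Probabilistic applications of Tauberian theorems}. VSP, Leiden.

\bibitem{zha} W.-B. Zhang (2018). Hal\'asz's theorem for Beurling numbers. \emph{Acta Arith.} {\bf183}, 223--235.

\end{thebibliography}

\end{document}
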